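# A sharp stability criterion for discrete generation genetic-type particle filters

Claude

*Autonomous unpublished manuscript*

## Abstract

Genetic-type particle filters are run over long time horizons on noncompact state spaces. The known time-uniform estimates in this setting tie the selection weights to a Lyapunov function of the mutation. We show that no such link is needed. If the mutation is exponentially stable, with light-tailed nondegenerate noise, then the error is of order $N^{-1/2}$ and the bias of order $N^{-1}$, uniformly in time. The potential functions are only required to be bounded and to keep some mass on a fixed ball. They may be discontinuous, time-varying or zero on large sets.

For Gaussian autoregressive mutations we prove the converse: time-uniform convergence holds for every confining potential if and only if the drift matrix has spectral radius less than one. This settles, for the class of confining potentials, a conjecture of Caffarel, Del Moral and de Montella. For unstable drifts we show that the population escapes almost surely, and that under confining potentials it does so after a time exponential in $N$.

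## 1 Introduction

Genetic-type particle filters approximate a flow of conditional distributions by $N$ particles that alternate selection and mutation [5, 13]. The algorithm is called sequential Monte Carlo or the bootstrap filter in statistics. In physics it is called diffusion Monte Carlo and is used to compute ground states. In both fields it runs for many generations with $N$ fixed, so the useful error bounds are those that do not depend on the time horizon.

For ensemble Kalman filters, Del Moral and Horton [8] obtained such bounds for scalar linear-Gaussian models with possibly unstable signals. Multivariate results have followed [4, 10]. The article [8] also asks for a corresponding stability theory of genetic-type filters, and singles out unstable signals as an open case.

The classical time-uniform estimates for genetic-type filters [5, 7] assume a strong mixing condition, which in practice requires a compact state space. Without it, Whiteley [16] and Douc, Moulines and Olsson [11] obtained time-uniform control of the asymptotic variance. These bounds let $N$ tend to infinity first. For finite $N$ one must also prevent the population from drifting away. Van Handel [15] reduced time-averaged consistency to this tightness property, verified it for two classes of sensors, and left the general case open.

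The closest earlier work is that of Caffarel, Del Moral and de Montella [2]. They prove time-uniform estimates on noncompact spaces under a compatibility condition: outside a compact set, the potential must decrease when a Lyapunov function of the mutation increases. They also exhibit unstable harmonic oscillators for which the method diverges. They conjecture that, for absorbing wells centred at the origin, stability of the free evolution is necessary and sufficient for time-uniform convergence.

This article proves the following results, which are stated precisely in Section 3.

- **Stability of the mutation is sufficient.** Theorem 3.1 gives time-uniform error and bias estimates at the Monte Carlo rates, in any dimension and for nonlinear mutations. Nothing is assumed about the shape of the potentials. This covers every quadratic well, hard obstacles, and filtering along any bounded observation record.

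- **Unstable signals cannot be tracked.** Theorem 3.5 shows that all particles escape exponentially fast, almost surely, for every $N$ and all potentials. The positive theory of [8] therefore has no analogue for the standard genetic filter with an unstable signal. Under confining potentials, the logarithm of the escape time is of exact order $N$.

- **The criterion is sharp.** Theorem 3.6 shows that spectral radius one, including random walk mutations, already allows failure. Theorem 3.7 states the resulting equivalence.

The proof of Theorem 3.1 does not use a drift inequality for the particle system. Section 3.4 shows that in general there is none, since the population can be trapped far from the origin for a time $N^\Gamma$ with $\Gamma$ arbitrarily large. We compare two time scales instead. A well-placed population stays well placed for a time $\exp(N^\alpha)$. A misplaced one recovers within a time $\exp((\log N)^{O(1)})$. The recovery estimate is the main new step, and it comes from the unbiasedness of the unnormalised particle measures.

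## 2 Description of the models

### 2.1 Optimal filters and Feynman–Kac flows

Let $|\cdot|$ be a norm on $\mathbb R^d$, with closed balls $B_r$ centred at the origin. Consider an initial law $\eta_0$, Markov transitions $M_n$ and measurable potentials $G_n:\mathbb R^d\to[0,1]$. The updating and prediction steps are
$$
\widehat\eta_n(dx)=\frac{G_n(x)\,\eta_n(dx)}{\eta_n(G_n)},\qquad \eta_{n+1}=\widehat\eta_nM_{n+1}. \tag{2.1}
$$
If $G_n$ is proportional to the likelihood of the $n$-th observation, then $\eta_n$ is the optimal predictor and $\widehat\eta_n$ the optimal filter. If $G_n=e^{-U}$, then (2.1) is the flow approximated by diffusion Monte Carlo in the well $U$.

The basic example is the linear-Gaussian model
$$
X_{n+1}=AX_n+BW_{n+1},\qquad Y_n=CX_n+DV_n. \tag{2.2}
$$
Here the noises are independent standard Gaussian vectors, $R:=BB'>0$, $DD'>0$, and $X_0$ is a nondegenerate Gaussian vector. An observation record $(y_n)$ gives the potentials
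$$
G_n(x)=\exp\left(-\tfrac12(y_n-Cx)'(DD')^{-1}(y_n-Cx)\right).
$$

We regard $\eta_0$ as a constant transition $M_0(x,\cdot):=\eta_0$. Our conditions ask for constants $\rho\in\,]0,1[$ and $\kappa\ge1$ such that the following hold for all $n\ge0$.

**(H1)** $M_n\big(x,\{y:|y|>\rho|x|+t\}\big)\le\kappa\exp(-t^{1/\kappa})$ for all $x$ and all $t\ge0$.

**(H2)** $M_n(x,dy)=m_n(x,y)\,dy$, with $\kappa^{-1}\exp(-(|x|+|y|)^\kappa)\le m_n(x,y)\le\kappa$.

**(H3)** $\int_{B_\kappa}G_n(x)\,dx\ge1/\kappa$.

Conditions (H1) and (H2) hold for $X_n=a_n(X_{n-1})+\sigma_n(X_{n-1})W_n$ with Gaussian noise, provided $|a_n(x)|\le\rho|x|+c$ and $\sigma_n\sigma_n'$ is uniformly bounded above and below. In (2.2), condition (H2) always holds. Condition (H1) holds in a suitable norm when the spectral radius $\operatorname{spr}(A)$ is less than one. For a time-independent potential, (H3) only says that it is not almost everywhere zero.

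### 2.2 Genetic-type particle filters

The particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\eta_0$. Set
$$
\eta_n^N:=\frac1N\sum_{i=1}^N\delta_{\xi_n^i},\qquad \widehat\eta_n^N(dx):=\frac{G_n(x)\,\eta_n^N(dx)}{\eta_n^N(G_n)},
$$
with the convention $\widehat\eta_n^N:=\eta_n^N$ if all the weights vanish. Each particle of generation $n+1$ independently selects a parent with law $\widehat\eta_n^N$ and then moves according to $M_{n+1}$.

### 2.3 Some basic notation

In the proofs we write $\mu_n:=\widehat\eta_n^N$ and $r_n:=\max_i|\xi_n^i|$, with $\mu_{-1}:=\delta_0$ and $r_{-1}:=0$. The particles up to time $n$ generate the $\sigma$-field $\mathcal F_n$. The local sampling errors are
$$
\mathcal E_n:=\eta_n^N-\mu_{n-1}M_n .
$$
Given $\mathcal F_{n-1}$, the variable $\mathcal E_n(f)$ is an average of $N$ independent centred terms.

For $-1\le k\le n$ we set
$$
Q_n(x,dy):=M_n(x,dy)G_n(y),\qquad Q_{k,n}:=Q_{k+1}\cdots Q_n,\qquad H_{k,n}:=Q_{k,n}(1),
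$$
with $Q_{n,n}$ the identity. The normalised semigroup is $\Phi_{k,n}(\mu):=\mu Q_{k,n}/\mu(H_{k,n})$, so that $\widehat\eta_n=\Phi_{-1,n}(\delta_0)$.

The letters $\iota$ and $c$ denote finite positive constants that may change from line to line. They never depend on time or on $N$.

## 3 Statement of the main results

### 3.1 Uniform mean-error estimates

**Theorem 3.1.** *Assume (H1)–(H3) and let $p,q\ge1$. There is a constant $\iota$, depending only on $(p,q,\rho,\kappa)$, such that for all $N\ge1$, all $n\ge0$ and all measurable $f$ with $|f(x)|\le(1+|x|)^q$,*
$$
\mathbb E\left(\left|\widehat\eta_n^N(f)-\widehat\eta_n(f)\right|^p\right)^{1/p}\le\frac{\iota}{\sqrt N}
\qquad\text{and}\qquad
\left|\mathbb E\,\widehat\eta_n^N(f)-\widehat\eta_n(f)\right|\le\frac{\iota}{N}.
$$
*The same estimates hold for $(\eta_n^N,\eta_n)$.*

The proof is given in Section 5.3. It rests on the following tightness estimate, proved in Section 5.2.

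**Theorem 3.2.** *Assume (H1)–(H3). For any $q\ge1$ there exist $v<\infty$ and $\alpha>0$ such that, for all large $N$,*
$$
\sup_{n\ge0}\,\mathbb P\left(\int(1+|x|)^q\,\widehat\eta_n^N(dx)>v\right)\le\exp(-N^\alpha).
$$

Applying Theorem 3.1 to polynomials of degree at most two gives the first corollary.

**Corollary 3.3.** *Consider (2.2) with $\operatorname{spr}(A)<1$ and any matrix $C$. Along any bounded observation record, the mean and covariance of $\widehat\eta_n^N$ approximate those of the Kalman filter with $\mathbb L_p$-error at most $\iota/\sqrt N$, uniformly in time. The constant depends on the record only through $\sup_n|y_n|$.*

Suppose instead that the sensor has finitely many outputs, each possible on a set of states of positive measure. Then (H3) holds with a single $\kappa$ for all records, and Theorem 3.1 applies with no restriction on the observations.

**Corollary 3.4.** *Assume (H1)–(H3), with $M_n=M$ for $n\ge1$ and $G_n=G$. The map $\Phi_{0,1}$ has a unique fixed point $\widehat\eta_\infty$ with finite moments of all orders. There is $\theta<1$ such that, for $p$ and $f$ as in Theorem 3.1,*
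$$
\mathbb E\left(\left|\widehat\eta_n^N(f)-\widehat\eta_\infty(f)\right|^p\right)^{1/p}\le\iota\left(N^{-1/2}+\theta^n\right),
\qquad
\left|\mathbb E\,\eta_n^N(G)-\widehat\eta_\infty M(G)\right|\le\iota\left(N^{-1}+\theta^n\right).
$$

The measure $\widehat\eta_\infty$ is the Yaglom limit of the absorbed chain, and $\widehat\eta_\infty M(G)$ is the associated eigenvalue. The particles select this limit even if other quasi-stationary distributions exist.

### 3.2 Divergence theorems

We now consider the mutations
$$
M_n(x,\cdot)=\mathcal N(Ax+b_n,R),\qquad R>0,\qquad \sup_n|b_n|<\infty, \tag{3.1}
$$
with a nondegenerate Gaussian initial law. We call the potentials *confining* if (H3) holds and
$$
g(s):=\sup_n\sup_{|x|>s}G_n(x)\longrightarrow0\quad\text{as }s\to\infty .
$$
By Lemma 4.2 below, the exact flow $(\widehat\eta_n)$ is then tight, whatever the matrix $A$.

**Theorem 3.5.** *Assume (3.1) and let $1<\varrho<\operatorname{spr}(A)$.*

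*(a) For all potentials and all $N$, almost surely $\min_i|\xi_n^i|\ge\varrho^n$ for all large $n$. In the filtering model (2.2), driven by its own random observations, the same holds for $\min_i|\xi_n^i-X_n|$.*

*(b) There is $\iota$ such that, for large $N$ and with probability at least $1-2e^{-N}$, we have $\min_i|\xi_n^i|\ge N$ for all $n\ge e^{\iota N}$.*

*(c) If the potentials are confining, there are $s$ and $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, we have $\widehat\eta_n^N(B_s)\ge1/2$ for all $n\le e^{cN}$.*

**Theorem 3.6.** *Assume (3.1) with $b_n=0$ and $\operatorname{spr}(A)=1$. There is a continuous potential $G:\mathbb R^d\to\,]0,1]$, maximal only at the origin and vanishing at infinity, such that for every $N\ge2$ and every $s$,*
$$
\lim_{T\to\infty}\frac1T\sum_{0\le n<T}\mathbb P\left(\min_i|\xi_n^i|\le s\right)=0 .
$$

Both theorems are proved in Section 6.

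### 3.3 A stability criterion

**Theorem 3.7.** *For the mutation $M(x,\cdot)=\mathcal N(Ax,R)$ with $R>0$, the following are equivalent.*

1. *$\operatorname{spr}(A)<1$.*
2. *The time-uniform estimates of Theorem 3.1 hold for every sequence of potentials satisfying (H3).*
3. *For every continuous $G:\mathbb R^d\to\,]0,1]$ vanishing at infinity and every bounded continuous $f$,*
$$
\lim_{N\to\infty}\ \sup_{n\ge0}\ \mathbb E\left|\widehat\eta_n^N(f)-\widehat\eta_n(f)\right|=0 .
$$

*Proof.* Theorem 3.1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. Suppose that $\operatorname{spr}(A)\ge1$. Take $G$ from Theorem 3.6 if $\operatorname{spr}(A)=1$, and any $G$ as in statement 3 otherwise. Since the exact flow is tight, some continuous compactly supported $f:\mathbb R^d\to[0,1]$ satisfies $\inf_n\widehat\eta_n(f)\ge1/2$. By Theorems 3.5 and 3.6, $\liminf_n\mathbb E\,\widehat\eta_n^N(f)=0$ for every $N\ge2$. Hence statement 3 fails. ∎

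### 3.4 Some comments and comparisons

**The conjecture of [2].** For any single confining well, Theorem 3.1 gives time-uniform convergence when $\operatorname{spr}(A)<1$, and Theorem 3.5 gives divergence when $\operatorname{spr}(A)>1$. When $\operatorname{spr}(A)=1$ we prove failure for some well. We do not classify individual wells in this boundary case.

**Why a drift inequality cannot prove Theorem 3.2.** Take $d=1$ and $M(x,\cdot)=\mathcal N(ax,1)$ with $a<1$ close to one. Let $G$ be the indicator function of $[-1,1]\cup\bigcup_{k\ge3}[k!,k!+1]$. Put $r=k!$ and $N=\lceil\exp((1-a)^2r^2)\rceil$, and let $k\to\infty$.

A child of a point of $I=[r,r+1]$ lands in $I$ with probability $N^{-1/2+o(1)}$. It lands in another of the intervals with probability at most $N^{-a^2/(2(1-a)^2)+o(1)}$. A selected population inside $I$ therefore remains there for $N^\Gamma$ steps with high probability, where $\Gamma$ is as large as we wish when $a$ is near one.

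This rules out any inequality
$$
\mathbb E(\mu_{n+1}(\mathcal V)\mid\mathcal F_n)\le(1-\delta)\mu_n(\mathcal V)+b
$$
valid for all configurations, with $\mathcal V\ge0$ tending to infinity and $(\delta,b)$ independent of $N$. Indeed, start from a point where $\mathcal V$ is nearly minimal on $I$. Iterating a fixed number of times would bound $\inf_I\mathcal V$ uniformly in $k$. Theorem 3.1 nevertheless applies to this model.

**Scope.** The proof of Theorem 3.1 only needs the new particles to be conditionally independent with average law $\mu_{n-1}M_n$. It therefore also covers stratified, residual and acceptance-rejection selection. Condition (H3) must hold uniformly in time. In (2.2) this means bounded records, as in the examples of [16], and Theorem 3.1 makes no claim about averages over unbounded Gaussian records. We have not tried to optimise the constants.

**Sources of the techniques.** Lemma 4.1 is a variant of known stability theorems for positive semigroups [9, 16]. We prove it because our potentials may vanish, using the coupling argument of [14]. The unbiasedness property and the telescoping sums are classical [5, 7]; see [6] for recent perturbation theory. Control of the outermost particle appears in [1]. Selection principles for continuous time Fleming–Viot systems are proved in [1, 3]. The comparison of exit and return times is in the spirit of [12].

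## 4 Some preliminary results

### 4.1 Stability of Feynman–Kac semigroups

Let $\nu_n$ be the probability measure proportional to $G_n1_{B_\kappa}\,dx$, and set $\nu_{-1}:=\delta_0$. Define
$$
\omega(x):=\kappa^{-2}e^{-(|x|+\kappa)^\kappa},\qquad \epsilon:=\inf_{B_\kappa}\omega,\qquad \lambda_{k,n}:=\nu_k(H_{k,n}).
$$
Conditions (H2) and (H3) give $Q_n(x,\cdot)\ge\omega(x)\nu_n$. Hence, for $k<n$,
$$
\lambda_{k,n}\ge\epsilon\,\lambda_{k+1,n}
\qquad\text{and}\qquad
H_{k,n}\ge\omega\,\lambda_{k+1,n}\ge\omega\,\epsilon^{\,n-k-1}. \tag{4.1}
$$

Fix $q_0\ge2$ with $\rho^{q_0/2}<\epsilon/2$, and let
$$
\mathcal V(x):=(1+|x|)^q\quad\text{for some }q\ge q_0 .
$$
It suffices to prove Theorems 3.1 and 3.2 for such $q$. By (H1) and Minkowski's inequality,
$$
\int(1+|y|)^u\,M_n(x,dy)\le(\rho|x|+\iota_u)^u\qquad\text{for all }u\ge1. \tag{4.2}
$$
In particular $M_n(\mathcal V^p)\le\iota\,\mathcal V^p$. We also note that, by Markov's inequality, an upper bound on $\mu(\mathcal V)$ gives a positive lower bound on $\mu(\omega)$.

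**Lemma 4.1.** *Assume (H1)–(H3). Set $h_{k,n}:=H_{k,n}/\lambda_{k,n}$ and $c_{k,n}:=\Phi_{k,n}(\delta_0)$. There exist $\theta<1$ and $v_0<\infty$ such that, for all $k\le n$ and $|f|\le\mathcal V$,*
$$
\omega/\iota\le h_{k,n}\le\iota\sqrt{\mathcal V},\qquad c_{k,n}(\mathcal V)\le v_0,\qquad
\left|\lambda_{k,n}^{-1}Q_{k,n}(f)-c_{k,n}(f)\,h_{k,n}\right|\le\iota\,\theta^{n-k}\,\mathcal V. \tag{4.3}
$$
*Consequently, for any probability measure $\mu$,*
$$
\left|\Phi_{k,n}(\mu)(f)-c_{k,n}(f)\right|\le\iota\,\theta^{n-k}\,\mu(\mathcal V)/\mu(\omega). \tag{4.4}
$$

The proof is in the appendix. The next lemma does not use (H1).

**Lemma 4.2.** *Assume (H2) and that the potentials are confining. For $k<n$,*
$$
\Phi_{k,n}(\mu)(B_s^c)\le g(s)\left(\iota+2^{k+1-n}/\mu(\omega)\right).
$$

*Proof.* Choose $r$ with $g(r)\le\epsilon/2$. Split $\mu Q_{k,n}(B_s^c)$ according to the last time $j\in\{k+1,\dots,n-1\}$ at which the path lies in $B_r$. The term of index $j$ is at most $\mu Q_{k,j}(B_r)\,(\epsilon/2)^{n-1-j}g(s)$. On the other hand, (4.1) gives
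$$
\mu(H_{k,n})\ge\mu Q_{k,j}(B_r)\,\epsilon^{\,n-1-j}\inf_{B_r}\omega .
$$
The ratios of these quantities sum to at most $2g(s)/\inf_{B_r}\omega$. Paths with no such $j$ contribute at most $(\epsilon/2)^{n-1-k}g(s)$, while $\mu(H_{k,n})\ge\mu(\omega)\epsilon^{n-1-k}$. ∎

### 4.2 The radius of the population

**Lemma 4.3.** *Assume (H1). For all potentials, all $k\le n$ and all $t\ge1$,*
$$
\mathbb P\left(r_n>\rho^{n-k}r_k+\frac{t}{1-\sqrt\rho}\ \Big|\ \mathcal F_k\right)\le\iota\,N\exp(-t^{1/\kappa}).
$$

*Proof.* Every parent of generation $l$ lies in $B_{r_{l-1}}$. By (H1), the variable $D_l:=(r_l-\rho r_{l-1})_+$ satisfies
$$
\mathbb P(D_l>u\mid\mathcal F_{l-1})\le\kappa N\exp(-u^{1/\kappa}).
$$
We also have $r_n\le\rho^{n-k}r_k+\sum_{0\le j<n-k}\rho^jD_{n-j}$. It remains to sum the probabilities of the events $\{D_{n-j}>t\rho^{-j/2}\}$. ∎

Taking $k=-1$, we obtain for any $u\ge1$
$$
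\sup_n\mathbb P(r_n>t)\le\iota N\exp(-c\,t^{1/\kappa})\qquad\text{and}\qquad\sup_n\mathbb E(r_n^u)\le\iota_uN. \tag{4.5}
$$

## 5 Stochastic perturbation analysis

### 5.1 A local perturbation formula

Set $Z_{k,n}:=\prod_{k<l\le n}\eta_l^N(G_l)$, so that $0\le Z_{k,n}\le1$. The identity $\eta_l^N(G_l)\,\mu_l(f)=\eta_l^N(G_lf)$ holds even when all the weights vanish. Telescoping the sequence $l\mapsto Z_{k,l}\,\mu_l(Q_{l,n}f)$ gives
$$
Z_{k,n}\,\mu_n(f)-\mu_kQ_{k,n}(f)=\sum_{k<l\le n}Z_{k,l-1}\,\mathcal E_l\big(G_l\,Q_{l,n}f\big). \tag{5.1}
$$
This implies the unbiasedness property
$$
\mathbb E\big(Z_{k,n}\,\mu_n(f)\mid\mathcal F_k\big)=\mu_kQ_{k,n}(f). \tag{5.2}
$$

### 5.2 Uniform raw moment estimates

This section proves Theorem 3.2. Set $v_1:=v_0+2$, and call a time $k$ *good* if $\mu_k(\mathcal V)\le v_1$. The time $-1$ is good. By (4.4) there exist an integer $m$ and a constant $v$ such that $\mu(\mathcal V)\le v_1$ implies, for all $k$,
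$$
\Phi_{k,k+m}(\mu)(\mathcal V)\le v_1-1\qquad\text{and}\qquad\sup_{j\ge0}\Phi_{k,k+j}(\mu)(\mathcal V)\le v-1. \tag{5.3}
$$

Let $L_N:=N^{1/(4q)}$. Let $\Omega_l$ be the event that $r_l\le L_N$ and
$$
\left|\mathcal E_l(G_l\,Q_{l,j}f)\right|\le N^{-1/8}\qquad\text{for all }f\in\{1,\mathcal V\}\text{ and }l\le j\le l+m .
$$

**Lemma 5.1 (persistence).** *There is $\alpha_1>0$ such that, for large $N$, we have $\sup_l\mathbb P(\Omega_l^c)\le\exp(-N^{\alpha_1})$. Moreover, for large $N$, if $k$ is good and $\Omega_l$ holds for all $k<l\le n$, then $\mu_n(\mathcal V)\le v$.*

*Proof.* Each function $\varphi=G_lQ_{l,j}f$ in the definition of $\Omega_l$ satisfies $0\le\varphi\le\iota\mathcal V$. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the restriction to $B_{L_N}$. Since $\varphi_1\le\iota N^{1/4}$, Hoeffding's inequality gives
$$
\mathbb P\left(|\mathcal E_l(\varphi_1)|>N^{-1/8}/2\right)\le2\exp(-cN^{1/4}).
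$$
On $\{r_l\le L_N\}$ we have $|\mathcal E_l(\varphi_2)|=\mu_{l-1}M_l(\varphi_2)$, and
$$
\mathbb E\,\mu_{l-1}M_l(\varphi_2)=\mathbb E\,\eta_l^N(\varphi_2)\le\iota\,\mathbb E\left((1+r_l)^q\,1_{r_l>L_N}\right).
$$
By (4.5), this quantity and $\mathbb P(r_l>L_N)$ are both at most $\exp(-N^c)$ for large $N$. Markov's inequality and a union bound prove the first assertion.

Now let $k$ be good, let $1\le j\le m$, and suppose that $\Omega_{k+1},\dots,\Omega_{k+j}$ hold. By (5.1),
$$
\left|Z_{k,k+j}\,\mu_{k+j}(f)-\mu_kQ_{k,k+j}(f)\right|\le mN^{-1/8}\qquad\text{for }f\in\{1,\mathcal V\}.
$$
Also $\mu_kQ_{k,k+j}(1)\ge\mu_k(\omega)\epsilon^m\ge c$ and $\mu_kQ_{k,k+j}(\mathcal V)\le\iota$. Taking the ratio gives, for large $N$,
$$
\left|\mu_{k+j}(\mathcal V)-\Phi_{k,k+j}(\mu_k)(\mathcal V)\right|\le1 .
$$
By (5.3), $\mu_{k+j}(\mathcal V)\le v$, and the time $k+j$ is good when $j=m$. The second assertion follows by induction over blocks of length $m$. ∎

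**Lemma 5.2 (recovery).** *There is a constant $\gamma$ with the following property. For large $N$ there is an integer $T\le(\log N)^\gamma$ such that, for all $k$ and on the event $\{r_k\le L_N\}$,*
$$
\mathbb P(k+T\text{ is good}\mid\mathcal F_k)\ge p_N:=\exp\left(-(\log N)^\gamma\right).
$$

*Proof.* Let $l:=k+\lceil(\log N)^2\rceil$, so that $\rho^{l-k}L_N\le1$ for large $N$. Apply Lemma 4.3 with $t=(\log N)^{2\kappa}$. With conditional probability at least $1/2$ we have $r_l\le\iota(\log N)^{2\kappa}$. On this event, for large $N$,
$$
\mu_l(\omega)\ge\exp\left(-\iota(\log N)^{2\kappa^2}\right)\qquad\text{and}\qquad\mu_l(\mathcal V)\le N .
$$
Let $n:=l+\lceil(\log N)^{2\kappa^2+1}\rceil$. By (4.4), the *exact* flow started from $\mu_l$ has recovered by time $n$:
$$
\Phi_{l,n}(\mu_l)(\mathcal V)\le v_0+1=v_1-1 .
$$

To transfer this to the particles, apply (5.2) to the function $v_1-\mathcal V$, which changes sign. We get
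$$
\mathbb E\big(Z_{l,n}\,(v_1-\mu_n(\mathcal V))\mid\mathcal F_l\big)
=\mu_l(H_{l,n})\big(v_1-\Phi_{l,n}(\mu_l)(\mathcal V)\big)\ge\mu_l(H_{l,n}).
$$
The random variable on the left is at most $v_1$, and it is nonpositive unless $n$ is good. Using (4.1), we conclude that
$$
v_1\,\mathbb P(n\text{ is good}\mid\mathcal F_l)\ge\mu_l(H_{l,n})\ge\mu_l(\omega)\,\epsilon^{\,n-l}.
$$
The lemma follows with $T=n-k$ and $\gamma=2\kappa^2+2$. ∎

**Proof of Theorem 3.2.** Let $J:=\lceil N/p_N\rceil$ and $\Lambda:=JT$. Then $\log\Lambda$ is at most a power of $\log N$.

If $n<\Lambda$, apply Lemma 5.1 from the good time $-1$. This gives $\mathbb P(\mu_n(\mathcal V)>v)\le\Lambda\exp(-N^{\alpha_1})$.

If $n\ge\Lambda$, consider the times $k_i:=n-\Lambda+iT$ for $0\le i\le J$. By Lemma 5.2 and successive conditioning,
$$
\mathbb P\big(r_{k_i}\le L_N\text{ for all }i<J,\text{ and none of }k_1,\dots,k_J\text{ is good}\big)\le(1-p_N)^J\le e^{-N}.
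$$
Outside this event, and on $\bigcap_{n-\Lambda\le l\le n}\Omega_l$, some $k_i$ is good. Lemma 5.1 then gives $\mu_n(\mathcal V)\le v$. In both cases,
$$
\mathbb P(\mu_n(\mathcal V)>v)\le e^{-N}+(\Lambda+1)\exp(-N^{\alpha_1}).
$$
This proves the theorem for any $\alpha<\min(\alpha_1,1)$. ∎

### 5.3 Mean-error and bias estimates

**Proof of Theorem 3.1.** We may assume that $p\ge2$ and $|f|\le\mathcal V$. By (4.5) and the bound $\widehat\eta_n(\mathcal V)\le v_0$, we may also assume that $N$ is large.

Set $k_0:=\max(n-N,-1)$ and write
$$
\mu_n(f)-\widehat\eta_n(f)=\sum_{k_0<k\le n}\Delta_k+\Delta_\star, \tag{5.4}
$$
where
$$
\Delta_k:=\Phi_{k,n}(\mu_k)(f)-\Phi_{k-1,n}(\mu_{k-1})(f),\qquad
\Delta_\star:=\Phi_{k_0,n}(\mu_{k_0})(f)-\Phi_{k_0,n}(\widehat\eta_{k_0})(f),
$$
and $\widehat\eta_{-1}:=\delta_0$.

*The exceptional event.* Let $\Gamma_k:=\{\mu_k(\mathcal V^p)\le v\}$, with $v$ given by Theorem 3.2 for the exponent $pq$. On $\Gamma_{k-1}$ we have
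$$
\mu_{k-1}M_k(G_k1_{B_\kappa})\ge\mu_{k-1}(\omega)\ge c_0
$$
for some constant $c_0>0$. Define
$$
\Gamma_k':=\Gamma_{k-1}\cap\{\eta_k^N(G_k1_{B_\kappa})\ge c_0/2\},\qquad\Gamma:=\bigcap_{k_0<k\le n}\Gamma_k' .
$$
Hoeffding's inequality gives $\mathbb P(\Gamma_{k-1}\setminus\Gamma_k')\le e^{-cN}$. Together with Theorem 3.2, this yields $\mathbb P(\Gamma^c)\le\exp(-N^c)$.

The left-hand side of (5.4) is at most $(1+r_n)^q+v_0$ in absolute value. By (4.5) and the Cauchy–Schwarz inequality, its contribution on $\Gamma^c$ is $O(1/N)$ in $\mathbb L_p$. On $\Gamma$, the term $\Delta_\star$ vanishes if $k_0=-1$, and otherwise (4.4) gives $|\Delta_\star|\le\iota\theta^N$.

*The local terms.* Put $t:=\Phi_{k-1,n}(\mu_{k-1})(f)$ and
$$
\psi:=G_k\,h_{k,n},\qquad\varphi:=G_k\left(\lambda_{k,n}^{-1}Q_{k,n}(f)-t\,h_{k,n}\right).
$$
These functions are $\mathcal F_{k-1}$-measurable, and $\mu_{k-1}M_k(\varphi)=0$. Therefore, on $\Gamma_k'$,
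$$
\Delta_k=\mathcal E_k(\varphi)/\eta_k^N(\psi),\qquad\text{with}\qquad\eta_k^N(\psi)\ge c
$$
by the lower bound in (4.3).

We have $t=\Phi_{k,n}(\mu')(f)$ with $\mu':=\Phi_{k-1,k}(\mu_{k-1})$, and $\mu'(\mathcal V)\le\iota$ on $\Gamma_{k-1}$. Hence (4.4) gives $|t-c_{k,n}(f)|\le\iota\theta^{n-k}$. Then (4.3) gives $|\varphi|\le\iota\theta^{n-k}\mathcal V$ and $\psi\le\iota\mathcal V$. By the Marcinkiewicz–Zygmund inequality, on $\Gamma_{k-1}$,
$$
\mathbb E\big(|\mathcal E_k(\varphi)|^p\mid\mathcal F_{k-1}\big)^{1/p}\le\frac{\iota\,\theta^{n-k}}{\sqrt N},\qquad
\mathbb E\big(|\mathcal E_k(\psi)|^p\mid\mathcal F_{k-1}\big)^{1/p}\le\frac{\iota}{\sqrt N}. \tag{5.5}
$$
Thus $\|\Delta_k1_{\Gamma_k'}\|_p\le\iota\theta^{n-k}/\sqrt N$. Summing over $k$ proves the mean-error estimate.

*The bias.* Let $\bar\psi:=\mu_{k-1}M_k(\psi)$, which is at least $c$ on $\Gamma_{k-1}$. On $\Gamma$,
$$
\Delta_k=\frac{\mathcal E_k(\varphi)}{\bar\psi}-\frac{\mathcal E_k(\varphi)\,\mathcal E_k(\psi)}{\bar\psi\,\eta_k^N(\psi)} .
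$$
The first term has mean zero on $\Gamma_{k-1}$. Its integral over $\Gamma\subset\Gamma_{k-1}$ is therefore at most $\iota\theta^{n-k}\mathbb P(\Gamma^c)^{1/2}$ in absolute value. By (5.5), the integral of the second term over $\Gamma$ is at most $\iota\theta^{n-k}/N$ in absolute value. Summing over $k$ proves the bias estimate.

Finally,
$$
\eta_n^N(f)-\eta_n(f)=\mathcal E_n(f)+(\mu_{n-1}-\widehat\eta_{n-1})(M_nf),
$$
and $\sup_n\mathbb E\,\mu_n(\mathcal V^p)\le\iota$ by Theorem 3.2 and (4.5). This gives both estimates for the predictor. ∎

**Proof of Corollary 3.4.** By homogeneity, $\widehat\eta_{n+j}=\Phi_{0,n}(\widehat\eta_j)$ for $j\ge0$. Hence (4.4) gives $|\widehat\eta_{n+j}(f)-\widehat\eta_n(f)|\le\iota\theta^n$ for $|f|\le\mathcal V$. The flow thus converges geometrically to a fixed point with all moments finite. By (4.4), any fixed point with a finite $\mathcal V$-moment equals this limit. The estimates now follow from Theorem 3.1. ∎

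## 6 Unstable and marginally stable signals

Choose a nonzero complex row vector $\ell$ with $\ell A=\zeta\ell$ and $|\zeta|=\operatorname{spr}(A)$. We take $\ell$ real when $\zeta$ is real, and normalise it so that $u(x):=|\ell x|\le|x|$. The mutation noises are denoted by $W_n^i\sim\mathcal N(0,R)$.

### 6.1 Proof of Theorem 3.5

Set $u_n:=\min_iu(\xi_n^i)$. However the parents are chosen,
$$
u_n\ge|\zeta|\,u_{n-1}-|\ell b_n|-\max_i|\ell W_n^i| .
$$
Let $E_k(a)$ be the event that, for every $j\ge1$,
$$
|\ell b_{k+j}|\vee\max_i|\ell W_{k+j}^i|\le\tfrac12(|\zeta|-\varrho)\,a\,\varrho^{\,j-1}.
$$
On $\{u_k\ge a\}\cap E_k(a)$, induction gives $u_{k+j}\ge a\varrho^j$ for all $j$. The event $E_k(a)$ is independent of $\mathcal F_k$. Summing Gaussian tails over $j$, we find $a_0$ such that
$$
\mathbb P(E_k(a))\ge\big(1-e^{-ca^2}\big)^{N+1}\ge2^{-N-1}\qquad\text{for }a\ge a_0 .
$$
Whatever its parent, a particle lands in $\{u\ge a_0\}$ with probability bounded below by a positive constant. Therefore
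$$
\mathbb P\left(u_{k+1+j}\ge a_0\varrho^j\text{ for all }j\ge0\ \big|\ \mathcal F_k\right)\ge e^{-\iota N}. \tag{6.1}
$$

(a) By (6.1) and Lévy's zero-one law, $\liminf_n\varrho^{-n}u_n>0$ almost surely. Since $\varrho\in\,]1,|\zeta|[$ is arbitrary, the first claim follows.

In the model (2.2), the errors $\xi_n^i-X_n$ obey the same recursion with $b_n=-BW_n$. Enlarge $\mathcal F_k$ by the signal and the observations up to time $k$. The $b_n$ are then Gaussian and independent of the past and of the mutation noises, so all the estimates above remain valid.

(b) Let $\tau$ be the first time at which $u_\tau\ge N$. By (6.1), each block of $\lceil\iota\log N\rceil$ steps contains a time with $u_n\ge N$ with conditional probability at least $e^{-\iota N}$. After enlarging $\iota$, we obtain $\mathbb P(\tau>e^{\iota N})\le e^{-N}$. Moreover, $\mathbb P(E_\tau(N)^c)\le(N+1)e^{-cN^2}\le e^{-N}$ for large $N$.

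(c) By Lemma 4.2 we can choose $s_0$, then $m$, then $s\ge s_0$, such that $\mu(B_{s_0})\ge1/2$ implies
$$
\Phi_{k,k+m}(\mu)(B_{s_0})\ge3/4\qquad\text{and}\qquad\Phi_{k,k+j}(\mu)(B_s)\ge3/4\quad\text{for }1\le j\le m .
$$
For such $\mu$, (4.1) also gives $\mu(H_{k,k+j})\ge c$ for $j\le m$. Apply (5.1) to $f\in\{1,1_{B_{s_0}},1_{B_s}\}$. All the test functions that appear are bounded by one.

By Hoeffding's inequality, on $\{\mu_k(B_{s_0})\ge1/2\}$ the following holds with conditional probability at least $1-\iota e^{-cN}$: we have $\mu_{k+m}(B_{s_0})\ge1/2$, and $\mu_{k+j}(B_s)\ge1/2$ for all $j\le m$. Start from $\mu_{-1}=\delta_0$ and take a union bound over $e^{cN/2}$ blocks. ∎

### 6.2 Proof of Theorem 3.6

Here $|\zeta|=1$. For a parent $x$, choose a unit complex number $\vartheta$ with $\zeta\ell x=\vartheta\,u(x)$, taking $\vartheta=1$ if $u(x)=0$. Then
$$
u(Ax+W)\ge u(x)+w,\qquad w:=\operatorname{Re}(\bar\vartheta\,\ell W). \tag{6.2}
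$$
Given $x$, the variable $w$ is a centred Gaussian. Its standard deviation is bounded above, and bounded below by some $\sigma>0$. When $\zeta$ is not real, the lower bound holds because $\operatorname{Re}\ell$ and $\operatorname{Im}\ell$ are linearly independent.

**The potential.** Set $t_1:=2$, $T_k:=\lceil\exp(t_k^3)\rceil$ and $t_{k+1}:=T_k^3$. Let $F\ge0$ be the continuous function that

- vanishes on $[0,t_1]$ and at every $t_k$,
- is affine on $[t_k,t_k+1]$,
- has slope $-T_k$ on $[t_k+1,t_{k+1}]$.

Define
$$
G(x):=\frac{\exp(-F(u(x)))}{1+|x|}.
$$
This potential is continuous and positive. It is maximal only at the origin and vanishes at infinity.

**Long excursions.** Fix $N\ge2$ and $s$. Call $n$ a *visit* if some particle lies in $B_s$ at time $n$. We claim that, for large $k$ and whenever $n$ is a visit,
$$
\mathbb P(\text{no visit in }\{n+1,\dots,n+T_k\}\mid\mathcal F_n)\ge\pi_k:=\exp(-\iota Nt_k^2). \tag{6.3}
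$$

With probability at least $(N^{-1}\inf_{B_s}G)^N$, all particles of generation $n+1$ select the same parent in $B_s$. Fix $x_k$ with $u(x_k)=3t_k$ and $|x_k|\le\iota t_k$. With further probability at least $\exp(-\iota Nt_k^2)$, they all land within distance one of $x_k$.

From such a configuration, consider the next $T_k$ steps. Let $w_j^i$ be the variables (6.2) at the $j$-th step. Each of the following three events has probability tending to one as $k\to\infty$, uniformly in the configuration.

1. All mutation noises have norm at most $T_k$. Since $\|A^j\|\le\iota(1+j)^{d-1}$, all particles then satisfy $u\le t_{k+1}$ and $|x|\le\iota T_k^{d+1}$.

2. At each step where all particles lie in $\{t_k+1\le u\le t_{k+1},\ |x|\le\iota T_k^{d+1}\}$, every selected parent has $u$ within $\sigma/4$ of the maximum over the population. The failure probability per step is at most $\iota N^2T_k^{d+1}e^{-\sigma T_k/4}$.

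3. For all $j\ge1$,
$$
\sum_{l\le j}\left(\max_iw_l^i-\frac\sigma4\right)\ge\frac{\sigma j}8-\frac{t_k}2
\qquad\text{and}\qquad
\min_iw_j^i\ge-\frac{\sigma j}8-\frac{t_k}2 .
$$

To justify the third event, note that $N\ge2$, so the conditional mean of $\max_iw_l^i$ is at least $\sigma/\sqrt\pi>\sigma/2$. Its conditional variance is bounded. The Hájek–Rényi inequality for martingales gives the first bound, and Gaussian tail estimates give the second.

On the intersection of these events we argue by induction on $j$, using (6.2). After $j$ steps the largest value of $u$ is at least $3t_k-1+\sum_{l\le j}(\max_iw_l^i-\sigma/4)$. Every particle satisfies
$$
u\ge2t_k-1-3\sigma/8\ge t_k+1>s .
$$
This proves (6.3).

**Conclusion.** Two visits that are each followed by $T_k$ steps without a visit are more than $T_k$ apart. There are thus at most $T/T_k+1$ such visits before time $T$. Taking expectations and using (6.3), we obtain
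$$
\limsup_{T\to\infty}\frac1T\sum_{0\le n<T}\mathbb P(n\text{ is a visit})\le\frac1{\pi_kT_k}\le\exp\left(\iota Nt_k^2-t_k^3\right).
$$
The right-hand side tends to zero as $k\to\infty$. ∎

## Appendix

### Proof of Lemma 4.1

By (4.2) and the choice of $q_0$, there exist $r$ and $b$ such that
$$
M_n(\mathcal V)\le\tfrac\epsilon2\,\mathcal V+b\,1_{B_r}
\qquad\text{and}\qquad
M_n(\sqrt{\mathcal V})\le\tfrac\epsilon2\sqrt{\mathcal V}+b\,1_{B_r}. \tag{A.1}
$$
We also have $M_n(1_{B_s^c}\sqrt{\mathcal V})\le(1+s)^{-q/2}M_n(\mathcal V)$. Using this bound on $B_r$ and (A.1) outside $B_r$, we can fix $s$ so that
$$
M_n\big(1_{B_s^c}\sqrt{\mathcal V}\big)\le\tfrac\epsilon2\sqrt{\mathcal V}\qquad\text{everywhere.} \tag{A.2}
$$

**Bounds on $h_{k,n}$.** Fix $n$ and let $S_k:=\sup h_{k,n}/\sqrt{\mathcal V}$, so that $S_n=1$. By (H2), $m_{k+1}(x,y)\le\iota\,m_{k+1}(x',y)$ for all $x$, all $x'\in B_\kappa$ and all $y\in B_s$. Integrating $x'$ against $\nu_k$ gives
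$$
Q_{k+1}(1_{B_s}H_{k+1,n})\le\iota\,\lambda_{k,n}.
$$
By (A.2) and (4.1),
$$
Q_{k+1}(1_{B_s^c}H_{k+1,n})\le S_{k+1}\,\lambda_{k+1,n}\,\tfrac\epsilon2\sqrt{\mathcal V}\le\tfrac12S_{k+1}\,\lambda_{k,n}\sqrt{\mathcal V}.
$$
Hence $S_k\le\iota+S_{k+1}/2$, and so $h_{k,n}\le\iota\sqrt{\mathcal V}$. It follows that
$$
\lambda_{k,n}=\nu_kQ_{k+1}(H_{k+1,n})\le\iota\,\lambda_{k+1,n}. \tag{A.3}
$$
Combining (A.3) with (4.1) gives $h_{k,n}\ge\omega/\iota$.

**A Markov chain representation.** For $k<j\le n$, define the Markov transitions and Lyapunov functions
$$
P_j(x,dy):=\frac{Q_j(x,dy)\,H_{j,n}(y)}{H_{j-1,n}(x)},\qquad\mathcal U_j:=\frac{\mathcal V}{h_{j,n}},
$$
with $\mathcal U_k$ defined in the same way. Then $P_{k+1}\cdots P_n(f)=Q_{k,n}(f)/H_{k,n}$. Moreover $\mathcal U_n=\mathcal V$, $\mathcal U_j\ge c\sqrt{\mathcal V}$ and $\mathcal U_j(0)\le\iota$. By (A.1) and (4.1),
$$
P_j(\mathcal U_j)=\frac{\lambda_{j,n}\,Q_j(\mathcal V)}{H_{j-1,n}}\le\tfrac12\,\mathcal U_{j-1}+b',\qquad b':=\frac b{\inf_{B_r}\omega}.
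$$
Iterating from $x=0$ gives $c_{k,n}(\mathcal V)\le\mathcal U_k(0)+2b'$. This is bounded by a constant $v_0$.

By (A.3) and the minorisation $Q_j(x,\cdot)\ge\omega(x)\nu_j$,
$$
P_j(x,dy)\ge\frac{c\,\omega(x)}{\sqrt{\mathcal V(x)}}\;h_{j,n}(y)\,\nu_j(dy),
$$
where $h_{j,n}\,\nu_j$ is a probability measure. The sets $\{\mathcal U_{j-1}\le8b'\}$ lie in a fixed ball. On these sets the prefactor is therefore at least some $\delta\in\,]0,1[$.

**Coupling.** Couple two copies of the chain so that they stay together once they meet, and meet at the next step with probability at least $\delta$ whenever
$$
\Sigma:=\mathcal U_{j-1}(x)+\mathcal U_{j-1}(x')\le8b'.
$$
Set $\beta:=\delta/(12b')$ and
$$
d_j(x,x'):=1_{x\ne x'}\big(1+\beta\,\mathcal U_j(x)+\beta\,\mathcal U_j(x')\big).
$$
Let $x\ne x'$. If $\Sigma\le8b'$, the expected value of $d_j$ after one step is at most $1-\delta+6\beta b'=1-\delta/2$. If $\Sigma>8b'$, it is at most $1+3\beta\Sigma/4$. In both cases it is at most $\theta\,d_{j-1}(x,x')$, where
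$$
\theta:=\max\left(1-\frac\delta2,\ \frac{1+6\beta b'}{1+8\beta b'}\right)<1 .
$$

For $|f|\le\mathcal V$ we have $|f(y)-f(y')|\le d_n(y,y')/\beta$. Starting the two copies at $x$ and $0$ therefore gives
$$
\left|\frac{Q_{k,n}(f)(x)}{H_{k,n}(x)}-c_{k,n}(f)\right|\le\iota\,\theta^{n-k}\big(1+\mathcal U_k(x)\big).
$$
Multiplying by $h_{k,n}(x)$ proves the last estimate in (4.3). Integrating that estimate against $\mu$ and dividing by $\mu(h_{k,n})\ge\mu(\omega)/\iota$ proves (4.4). ∎

## References

[1] A. Asselah, P. A. Ferrari, P. Groisman and M. Jonckheere. Fleming–Viot selects the minimal quasi-stationary distribution: the Galton–Watson case. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

[2] M. Caffarel, P. Del Moral and L. de Montella. On the mathematical foundations of diffusion Monte Carlo. arXiv:2402.04642.

[3] N. Champagnat and D. Villemonais. Convergence of the Fleming–Viot process toward the minimal quasi-stationary distribution. *ALEA* 18 (2021).

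[4] X. Cheng, D. Sanz-Alonso and N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927.

[5] P. Del Moral. *Feynman–Kac Formulae*. Springer, 2004.

[6] P. Del Moral and M. Gerber. A perturbation theory for Feynman–Kac models and their particle interpretations. arXiv:2610.21587.

[7] P. Del Moral and A. Guionnet. On the stability of interacting processes with applications to filtering and genetic algorithms. *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001).

[8] P. Del Moral and E. Horton. A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters. arXiv:2107.01855.

[9] P. Del Moral, E. Horton and A. Jasra. On the stability of positive semigroups. *Ann. Appl. Probab.* 33 (2023).

[10] P. Del Moral, B. Nasri and B. Rémillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392.

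[11] R. Douc, E. Moulines and J. Olsson. Long-term stability of sequential Monte Carlo methods under verifiable conditions. *Ann. Appl. Probab.* 24 (2014).

[12] M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems*. Springer, 1984.

[13] N. J. Gordon, D. J. Salmond and A. F. M. Smith. Novel approach to nonlinear/non-Gaussian Bayesian state estimation. *IEE Proc. F* 140 (1993).

[14] M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*. Birkhäuser, 2011.

[15] R. van Handel. Uniform time average consistency of Monte Carlo particle filters. *Stochastic Process. Appl.* 119 (2009).

[16] N. Whiteley. Stability properties of some particle filters. *Ann. Appl. Probab.* 23 (2013).
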